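\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
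\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf Closed-loop mean field limits with unbounded controls:\\ quadratic cost is the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the large population limit of closed-loop Nash equilibria when the set of actions is unbounded. No monotonicity, smallness or uniqueness is assumed, and common noise is allowed. First, if the running cost dominates the square of the drift and the couplings are bounded, we show that the drift of each player obeys a BMO bound that does not depend on the number of players, up to a stopping time that rarely occurs. Second, we deduce that every limit of approximate equilibria is a weak mean field equilibrium. This removes the compactness of the action set from the limit theorems of Lacker and of Lacker and Le Flem for bounded couplings. Third, we prove a folk theorem for control costs that are not at least quadratic, despite nondegenerate private noise. Hence, for a smooth convex superlinear control cost $L$, the limit theorem holds if and only if $\liminf_{|a|\to\infty}L(a)/|a|^2>0$. Finally, we show that it fails for quadratic cost when the coupling is unbounded.

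\medskip
\noindent{\bf Key words:} Mean field game, closed-loop equilibrium, convergence problem, quadratic growth, BMO martingale, folk theorem.

\medskip
\noindent{\bf AMS subject classifications.} 91A16, 49N80, 60H30, 60G44

\section{Introduction}

Mean field games (MFGs, for short) were proposed by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC} as limits of symmetric games with many players. The \emph{convergence problem} is to prove that equilibria of the finite games do approach equilibria of the MFG. It is hardest for closed-loop equilibria, in which each player reacts to the states of all the others. The limit theorems that cover such equilibria without structural conditions require bounded controls. They therefore leave out the most common model of the subject, in which a player chooses a drift freely and pays its square. This paper removes that restriction and determines how far it can be removed.

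The game is the following. The state of player $i\in\{1,\dots,N\}$ solves
\begin{equation}\label{state}
dX^i_t=b(t,X^i_t,\mu^N_t,\alpha^i_t)\,dt+dW^i_t+\sigma_0\,dB_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\end{equation}
where $W^1,\dots,W^N,B$ are independent $d$-dimensional Brownian motions. The control $\alpha^i$ takes values in a set $A$ and is a function of the observed past. Player $i$ minimizes
\begin{equation}\label{cost}
J^i(\alpha)=\E\Big[\int_0^Tf(t,X^i_t,\mu^N_t,\alpha^i_t)\,dt+g(X^i_T,\mu^N_T)\Big].
\end{equation}
The example to keep in mind is
\begin{equation}\label{model}
A=\R^d,\qquad b=a,\qquad f=L(a)+F(x,m),\qquad g=G(x,m),
\end{equation}
with $L(a)=\frac12|a|^2$.

For open-loop equilibria, the limit points were identified by Fischer \cite{Fischer} and Lacker \cite{Lacker16}. In general they are \emph{weak} equilibria in the sense of Carmona, Delarue, and Lacker \cite{CDL}: the limiting flow of measures may carry more randomness than $B$. For closed-loop equilibria, there are two lines of work.

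The first line obtains rates of convergence under additional structure. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL} use a smooth solution of the master equation, and Possama\"i and Tangpi \cite{PT} use propagation of chaos for backward stochastic differential equations (BSDEs, for short). More recently, Jackson and M\'esz\'aros \cite{JM} obtained estimates uniform in $N$ for the Nash system under monotonicity or a short horizon. Horst, Schmidek, and Zhang \cite{HSZ} treated games of controls through systems of quadratic BSDEs under a smallness condition on the interaction. For the limit game alone, existence with unbounded controls was studied by Horst and Sato \cite{HS}.

The second line uses compactness and needs no such structure. Lacker \cite{Lacker20} proved that, for bounded continuous data, compact $A$ and $\sigma_0=0$, every limit of approximate closed-loop equilibria is a weak equilibrium. Djete \cite{Djete} treated common noise and interaction through the controls, for bounded data. Lacker and Le Flem \cite{LLF} treated common noise and coefficients that grow in $(x,m)$. They note after their Assumption~A that they were unable to remove the compactness of $A$, and to our knowledge this has remained open.

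The obstacle is that the other players may react to a deviation. To rule this out, one needs events that are rare in equilibrium to remain rare after one player deviates. For bounded drifts this follows from Girsanov's theorem. A bound on the expected energy of the equilibrium controls only gives the opposite implication.

Our tool comes from the theory of quadratic BSDEs. For the particle system attached to a quadratic mean-field BSDE, Hao, Hu, Tang, and Wen \cite{HHTW} bound the BMO norm of each particle's integrand independently of $N$. They then change the drift of that particle's Brownian motion alone, and return to the original probability by the reverse H\"older inequality. Following Hu and Tang \cite{HT} and Fan, Hu, and Tang \cite{FHT}, they obtain BMO bounds from the boundedness of the backward component, and in particular from a strictly quadratic growth condition. We apply this scheme to the game, with the cost-to-go of a player as the backward component.

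Our results are as follows.
Firstly, when $|b|^2\le\kappa(1+f)$ and the couplings are bounded, the drift of each player in an $\eps$-Nash equilibrium satisfies a BMO bound independent of $N$, up to a stopping time that occurs with probability at most $\eps$ (see Lemma \ref{bmo}). It follows that a typical player has almost no influence on the rest of the game (see Proposition \ref{average}).
Secondly, every limit of approximate equilibria is a weak equilibrium (see Theorem \ref{limit}). This covers \eqref{model} with quadratic $L$ and arbitrary bounded continuous $F$ and $G$.
Thirdly, if $\liminf_{|a|\to\infty}L(a)/|a|^2=0$, the population can enforce fines on its members, and equilibria of the game \emph{with fines} are limits of approximate equilibria of the game \emph{without} them (see Theorem \ref{folk}). This gives a necessary and sufficient condition on $L$ (see Corollary \ref{iff}). For $L(a)=|a|^q$ with $q>1$, the limit theorem holds exactly when $q\ge2$.
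Finally, the growth in $m$ that \cite{LLF} allows for compact $A$ cannot be allowed for $A=\R^d$, even with quadratic cost (see Proposition \ref{unbounded}).

Several ingredients are borrowed. Averaging the Girsanov densities over the players, and projecting the limit onto semi-Markov controls, are ideas of \cite{Lacker20,LLF}. The account process of Section \ref{Sec5} is a promised continuation cost in the sense of Sannikov \cite{Sannikov}, and its use is inspired by the ill-posedness of superquadratic BSDEs found by Delbaen, Hu, and Bao \cite{DHB}. A folk theorem for the mean field limit was obtained by Cardaliaguet and Rainer \cite{CR} for ergodic costs. Here the horizon is finite and the private noise is nondegenerate.

Section \ref{Sec2} fixes the definitions and recalls two known results. Section \ref{Sec3} contains the estimates that are uniform in $N$, and Section \ref{Sec4} proves the limit theorem. Section \ref{Sec5} shows that its hypotheses are sharp. Section \ref{Sec6} lists what remains open.

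\section{Preliminaries}\label{Sec2}

Fix $T>0$ and let $\cC=C([0,T];\R^d)$. The set $\cP(\R^d)$ of probability measures carries the weak topology, metrized by $\rho(m,m')=\inf\E[1\wedge|U-U'|]$, the infimum being over $U\sim m$ and $U'\sim m'$. We write $\langle m,\varphi\rangle=\int\varphi\,dm$. For a continuous local martingale $M$ with $M_0=0$, we set
\[
\sE(M)=\exp\Big(M-\frac12\langle M\rangle\Big),\qquad
\|M\|_{BMO(\bP)}^2=\sup_\tau\big\|\E_\tau[\langle M\rangle_T-\langle M\rangle_\tau]\big\|_\infty ,
\]
where $\tau$ ranges over stopping times and $\E_\tau$ is the conditional expectation given $\sF_\tau$.

The data are a matrix $\sigma_0\in\R^{d\times d}$, possibly zero, a law $\lambda\in\cP(\R^d)$, a closed subset $A$ of a Euclidean space, a point $a_0\in A$, and functions
\[
(b,f):[0,T]\times\R^d\times\cP(\R^d)\times A\to\R^d\times\R,\qquad g:\R^d\times\cP(\R^d)\to\R .
\]
Both games are written in the weak formulation, as in \cite{CL}.

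\medskip
\noindent{\bf The $N$-player game.}
Under a reference probability $\bP^\circ$, let $X_0^1,\dots,X_0^N$ be random vectors. Let $\xi^1-X_0^1,\dots,\xi^N-X_0^N,B$ be independent Brownian motions, independent of these vectors. Let $\bF=(\sF_t)$ be the augmented filtration of $(\xi^1,\dots,\xi^N,B)$, and put $X^i=\xi^i+\sigma_0B$. A \emph{strategy} is an $\bF$-progressive $A$-valued process, that is, a function of the past of all the states and of $B$. For a profile $\alpha=(\alpha^1,\dots,\alpha^N)$, set $b^i_t=b(t,X^i_t,\mu^N_t,\alpha^i_t)$ and
\begin{equation}\label{Palpha}
d\bP^\alpha=\sE\Big(\sum_{i=1}^N\int_0^\cdot b^i_t\,d\xi^i_t\Big)_T\,d\bP^\circ,\qquad W^i_t=\xi^i_t-\xi^i_0-\int_0^tb^i_s\,ds .
\end{equation}
We fix a class $\cA_N$ of strategies with three properties:
\begin{enumerate}[\rm(a)]
\item it contains all bounded strategies;
\item if $\beta\in\cA_N$ and $\tau$ is a stopping time, then $\beta\one_{[0,\tau]}+a_0\one_{(\tau,T]}\in\cA_N$;
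\item for every profile in $\cA_N$, \eqref{Palpha} defines a probability equivalent to $\bP^\circ$.
\end{enumerate}
In all the settings below, the bounded strategies form such a class, the bound being free to depend on the strategy and on $N$. When $|b|\le C(1+|a|)$, so do the strategies of linear growth in the paths, by Bene\v s' criterion. Under $\bP^\alpha$ the states solve \eqref{state}, and $J^i(\alpha)$ is given by \eqref{cost}.

\begin{definition}\label{nash}
A profile $\alpha$ in $\cA_N$ is an \emph{$\eps$-Nash equilibrium} if $J^i(\alpha)\le J^i(\beta,\alpha^{-i})+\eps$ for all $i$ and all $\beta\in\cA_N$. Here $(\beta,\alpha^{-i})$ is the profile $\alpha$ with $\alpha^i$ replaced by $\beta$.
\end{definition}

\noindent{\bf The mean field game.}
Let $\cS=C([0,T];\cP(\R^d))\times\cC$, with generic element $e=(\mu,B)$. An \emph{environment} is a probability $\bM$ on $\cS$ under which $B$ is a Brownian motion for the canonical filtration. Let $\gamma$ be the law of a Brownian motion with initial law $\lambda$. On $\cC\times\cS$, with coordinates $(\xi,e)$, put $\bQ=\gamma\otimes\bM$ and $X=\xi+\sigma_0B$.

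A \emph{control} $\beta$ is an $A$-valued Borel function of $(t,\xi_{\cdot\wedge t},e_{\cdot\wedge t})$. We write $b^\beta_t=b(t,X_t,\mu_t,\beta_t)$, define $f^\beta_t$ likewise, and set
\[
\Gamma^\beta=\int_0^Tf^\beta_t\,dt+g(X_T,\mu_T),\qquad
D^\beta=\sE\Big(\int_0^\cdot b^\beta_t\,d\xi_t\Big)_T\one_{\{\int_0^T|b^\beta_t|^2dt<\infty\}},
\]
the exponential being defined by localization. By Fatou's lemma, $\E^\bQ[D^\beta\,|\,e]\le1$. We call $\beta$ \emph{admissible} if $\E^\bQ[D^\beta]=1$. In that case $e$ still has law $\bM$ under $\bQ^\beta=D^\beta\bQ$, and given $e$ the process $\xi$ is a Brownian motion with drift $b^\beta$. The cost of $\beta$ is $J(\beta)=\E^{\bQ^\beta}[\Gamma^\beta]$.

\begin{definition}\label{weak}
An environment $\bM$ is a \emph{weak equilibrium} if there is an admissible control of the form $\alpha^*_t=\alpha^*(t,X_t,e_{\cdot\wedge t})$ that minimizes $J$ among all admissible controls and satisfies
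\begin{equation}\label{consistent}
\mu_t=\bQ^{\alpha^*}(X_t\in\cdot\mid e)\quad\text{a.s., for every }t\in[0,T].
\end{equation}
\end{definition}

For compact $A$ and bounded $b$, every control is admissible. This is then the weak semi-Markov equilibrium of \cite{Lacker20,LLF}, written with Girsanov densities.

We shall use the following two results. The first is in Kazamaki \cite[Theorems 2.3 and 3.1]{Kazamaki}, and the second is a special case of Trevisan \cite[Theorem 2.5]{Trevisan}.

\begin{proposition}[Reverse H\"older inequality]\label{RH}
For every $\Lambda>0$ there are $p\in(1,2]$ and $C>0$, depending only on $\Lambda$, with the following property. If $\|M\|_{BMO(\bP)}\le\Lambda$, then $\sE(M)$ is a martingale and $\E[\sE(M)_T^p]\le C$.
\end{proposition}

\begin{proposition}[Superposition principle]\label{SP}
Let $(\nu_t)_{t\in[0,T]}$ be a continuous curve in $\cP(\R^d)$ and let $v$ be a Borel vector field with $\int_0^T\langle\nu_t,|v(t,\cdot)|\rangle dt<\infty$. Suppose that $\partial_t\nu=\frac12\Delta\nu-\operatorname{div}(v\nu)$ in the sense of distributions. Then there is a probability on $\cC$, with time marginals $\nu_t$, under which $\xi_t-\xi_0-\int_0^tv(s,\xi_s)ds$ is a Brownian motion for the canonical filtration.
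\end{proposition}

\section{Uniform Estimates}\label{Sec3}

In this section, $N$ is fixed and we prove estimates whose constants do not depend on it.

\begin{assumption}\label{A1}
There are constants $K,\kappa>0$ such that the following hold.
\begin{enumerate}[\rm(i)]
\item The functions $b,f,g$ are continuous, $f\ge0$, $f(\cdot,\cdot,\cdot,a_0)\le K$ and $0\le g\le K$. The function $f$ is bounded when $a$ ranges over a bounded set, and $f\to\infty$ as $|a|\to\infty$ in $A$, uniformly in $(t,x,m)$.
\item $|b|^2\le\kappa(1+f)$.
\item For every $(t,x,m)$, the set $\cK(t,x,m)=\{(b(t,x,m,a),z):a\in A,\ z\ge f(t,x,m,a)\}$ is convex.
\end{enumerate}
\end{assumption}

\begin{remark}
Adding constants to $f$ and $g$ does not change the equilibria, so the signs in (i) are a normalization. For compact $A$ and bounded continuous data, (i) and (ii) then hold automatically, and (iii) is the convexity condition of \cite{Lacker20,LLF}. The model \eqref{model} is covered when $F,G$ are bounded and continuous and $L$ is convex with $\liminf_{|a|\to\infty}L(a)/|a|^2>0$. Note also that (i) makes $\cK(t,x,m)$ closed.
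\end{remark}

\begin{remark}
Markovian equilibria are included. Let $\alpha^i=\alpha^i(t,X^1_t,\dots,X^N_t)$ be bounded and $\eps$-optimal among bounded Markovian deviations. Given a bounded strategy $\beta$, condition its drift and running cost on the current state vector. By (iii), there is a Markovian control with this drift and no larger cost, and it is bounded by (i). By the mimicking theorem \cite{BS}, it produces the same time marginals of the state vector. So $\alpha$ is an $\eps$-Nash equilibrium in the class of bounded strategies. This is the argument of \cite[Proposition 2.2]{Lacker20}.
\end{remark}

Let $\alpha$ be an $\eps$-Nash equilibrium and write $\bP=\bP^\alpha$, $f^i_t=f(t,X^i_t,\mu^N_t,\alpha^i_t)$ and $g^i=g(X^i_T,\mu^N_T)$. Put $K_1=K(1+T)$. Comparison with the constant strategy $a_0$ gives
\begin{equation}\label{energy}
J^i(\alpha)\le K_1+\eps,\qquad \E\int_0^T|b^i_t|^2dt\le\kappa(T+K_1+\eps).
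\end{equation}
An approximate equilibrium can behave arbitrarily on rare events, so the conditional form of \eqref{energy} may fail. It does hold up to a stopping time.

\begin{lemma}\label{bmo}
Under Assumption \ref{A1}, for every $i$ there is a stopping time $\tau_i\le T$ such that
\[
\bP(\tau_i<T)\le\eps\qquad\text{and}\qquad
\Big\|\int_0^{\cdot\wedge\tau_i}b^i_t\,dW^i_t\Big\|^2_{BMO(\bP)}\le\kappa(T+K_1+1).
\]
\end{lemma}

\begin{proof}
The cost-to-go $Y_t=\E_t[\int_t^Tf^i_sds+g^i]$ has a continuous version, because all $(\bF,\bP)$-martingales do. Define
\[
\tau=\inf\{t:Y_t\ge K_1+1\}\wedge T,\qquad \beta=\alpha^i\one_{[0,\tau]}+a_0\one_{(\tau,T]}.
\]
The probabilities $\bP$ and $\bP^{(\beta,\alpha^{-i})}$ agree on $\sF_\tau$. After $\tau$, the strategy $\beta$ costs at most $K_1$, whatever the other players do. Hence
\[
J^i(\beta,\alpha^{-i})\le\E\Big[\int_0^\tau f^i_tdt+g^i\one_{\{\tau=T\}}+K_1\one_{\{\tau<T\}}\Big].
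\]
On the other hand, $J^i(\alpha)=\E[\int_0^\tau f^i_tdt+Y_\tau]$, where $Y_\tau=g^i$ on $\{\tau=T\}$ and $Y_\tau\ge K_1+1$ on $\{\tau<T\}$. Subtracting gives
\[
\bP(\tau<T)\le J^i(\alpha)-J^i(\beta,\alpha^{-i})\le\eps .
\]
Now let $\varsigma$ be any stopping time. Since $f,g\ge0$, Assumption \ref{A1}(ii) gives, on $\{\varsigma<\tau\}$,
\[
\E_\varsigma\int_\varsigma^\tau|b^i_t|^2dt\le\kappa(T+Y_\varsigma)\le\kappa(T+K_1+1).
\]
So $\tau_i=\tau$ has both properties.
\end{proof}

We next remove the drift of player $i$ and leave the strategies of the others unchanged:
\[
d\bP^i=\sE\Big(\sum_{j\ne i}\int_0^\cdot b^j_t\,d\xi^j_t\Big)_T\,d\bP^\circ .
\]
This is a probability, since it is obtained from $\bP^{(a_0,\alpha^{-i})}$ by removing a bounded drift. Under $\bP^i$, the process $\xi^i-\xi^i_0$ is an $\bF$-Brownian motion. For a bounded strategy $\beta$,
\begin{equation}\label{dev}
d\bP^{(\beta,\alpha^{-i})}=\sE\Big(\int_0^\cdot b(t,X^i_t,\mu^N_t,\beta_t)\,d\xi^i_t\Big)_T\,d\bP^i .
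\end{equation}
For a bounded Borel function $\varphi$ on $\cC$, let $\hat\varphi(x)$ be the expectation of $\varphi$ for a Brownian motion started at $x$. The main estimate says that, on average over $i$, passing from $\bP$ to $\bP^i$ changes only the path of player $i$.

\begin{proposition}\label{average}
Under Assumption \ref{A1}, there are $\theta,C>0$, depending only on $(K,\kappa,T)$, such that
\[
\Big|\frac1N\sum_{i=1}^N\E^{\bP^i}\big[H\varphi(\xi^i)\big]-\E\big[H\langle\mu^N_0,\hat\varphi\rangle\big]\Big|\le C\big(\eps^\theta+N^{-\theta}\big)
\]
for every Borel $\varphi:\cC\to[-1,1]$ and every $\sF_T$-measurable $H$ with $|H|\le1$.
\end{proposition}

\begin{proof}
Let $Z^i=\sE(-\int_0^{\cdot\wedge\tau_i}b^i_tdW^i_t)$. Then $d\bP^i=Z^i_T\,d\bP$ on $\sF_{\tau_i}$. By Lemma \ref{bmo} and Proposition \ref{RH}, $\E[(Z^i_T)^p]\le C$, with $p\in(1,2]$ and $C$ depending only on $(K,\kappa,T)$. Put $\theta=1-1/p$. By H\"older's inequality,
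\begin{equation}\label{rare}
\bP^i(\tau_i<T)=\E\big[Z^i_T\one_{\{\tau_i<T\}}\big]\le C\eps^\theta .
\end{equation}

Let $M^i_t=\E^{\bP^i}[\varphi(\xi^i)\,|\,\sF_t]$. Since $\xi^i$ is an $\bF$-Brownian motion under $\bP^i$, this martingale is adapted to the filtration of $\xi^i$. Therefore $M^i_t=\hat\varphi(X^i_0)+\int_0^t\zeta^i_s\,d\xi^i_s$ for some process $\zeta^i$. Put $U^i_t=Z^i_tM^i_{t\wedge\tau_i}$. On $\{\tau_i=T\}$ we have $U^i_T=Z^i_T\varphi(\xi^i)$, so \eqref{rare} yields
\begin{equation}\label{replace}
\big|\E^{\bP^i}[H\varphi(\xi^i)]-\E[HU^i_T]\big|\le2\,\bP^i(\tau_i<T)\le C\eps^\theta .
\end{equation}

By It\^o's formula,
\[
dU^i_t=\one_{\{t\le\tau_i\}}Z^i_t\big(\zeta^i_t-M^i_tb^i_t\big)\,dW^i_t .
\]
Thus $U^1,\dots,U^N$ are pairwise orthogonal local martingales under $\bP$. Moreover $|U^i|\le Z^i$, so $\E\sup_t|U^i_t|^p\le C$ by Doob's inequality. The Burkholder--Davis--Gundy inequalities and $p/2\le1$ give
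\[
\E\Big|\sum_{i=1}^N(U^i_T-U^i_0)\Big|^p\le C\,\E\Big(\sum_{i=1}^N\langle U^i\rangle_T\Big)^{p/2}\le C\sum_{i=1}^N\E\langle U^i\rangle_T^{p/2}\le CN .
\]
Since $\frac1N\sum_iU^i_0=\langle\mu^N_0,\hat\varphi\rangle$, we obtain
\[
\E\Big|\frac1N\sum_{i=1}^NU^i_T-\langle\mu^N_0,\hat\varphi\rangle\Big|\le CN^{-\theta}.
\]
Together with \eqref{replace}, this proves the claim.
\end{proof}

\section{The Limit Theorem}\label{Sec4}

Throughout this section, Assumption \ref{A1} holds, $\mu^N_0\to\lambda$ in probability, and $\alpha^N$ is an $\eps_N$-Nash equilibrium of the $N$-player game, with $\eps_N\to0$. Let $\bM_N$ be the law of $(\mu^N,B)$ under $\bP^{\alpha^N}$, and let $\bar J_N=\frac1N\sum_iJ^i(\alpha^N)$. The main result of this section is the following.

\begin{theorem}\label{limit}
The sequence $(\bM_N)$ is tight, and each of its limit points $\bM$ is a weak equilibrium. Along a subsequence on which $\bM_N\to\bM$, the average cost $\bar J_N$ converges to the optimal cost in the environment $\bM$.
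\end{theorem}

In particular, the whole sequence converges whenever the weak equilibrium is unique.

Tightness is immediate. By \eqref{state} and \eqref{energy}, the averaged laws $\frac1N\sum_i\mathrm{Law}(X^i)$ are tight on $\cC$. Hence so are the random measures $\frac1N\sum_i\delta_{X^i}$ (see \cite[Proposition 2.2]{Sznitman}), and $\mu^N$ is a continuous function of them. From now on we work along a subsequence on which $\bM_N\to\bM$. The increments of $B$ after time $t$ are independent of $(\mu^N,B)_{\cdot\wedge t}$, and this property passes to the limit. So $\bM$ is an environment.

We bound $\bar J_N$ from above in Subsection \ref{Sec4.1} and from below in Subsection \ref{Sec4.2}.

\subsection{The cost of a deviation}\label{Sec4.1}

Call a control \emph{simple} if it equals $\beta_j$ on $(t_j,t_{j+1}]$ for a partition $0=t_0<\dots<t_l=T$, where each $\beta_j$ is a Borel function of $(\xi,e)_{\cdot\wedge t_j}$ that takes finitely many values and is continuous $\bQ$-almost everywhere.

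\begin{lemma}\label{simple}
The infimum of $J$ over admissible controls equals its infimum over simple controls.
\end{lemma}

\begin{proof}
Let $\beta$ be admissible with $J(\beta)<\infty$. We make three successive reductions.

First, let $\beta^k_t=\beta_t$ if $\int_0^tf^\beta_sds<k$, and $\beta^k_t=a_0$ otherwise. Then $\Gamma^{\beta^k}\le k+K_1$. By Assumption \ref{A1}(ii), $\int_0^T|b^{\beta^k}_t|^2dt$ is bounded, so $\beta^k$ is admissible. On $S_k=\{\int_0^Tf^\beta_tdt<k\}$ the two controls and their densities agree. Hence $\bQ^{\beta^k}(S_k^c)=\bQ^\beta(S_k^c)$ and
\[
J(\beta^k)\le J(\beta)+(k+K_1)\,\bQ^\beta(S_k^c).
\]
The last term tends to zero because $J(\beta)<\infty$. So we may assume that $\int_0^Tf^\beta_tdt$ is bounded.

For the other two reductions we use the following fact. Suppose that the $\Gamma^{\beta^k}$ are uniformly bounded, and that $\Gamma^{\beta^k}\to\Gamma^\beta$ and $\int_0^T|b^{\beta^k}_t-b^\beta_t|^2dt\to0$ in $\bQ$-probability. Then $D^{\beta^k}\to D^\beta$ in probability, hence in $L^1(\bQ)$ by Scheff\'e's lemma, and so $J(\beta^k)\to J(\beta)$.

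Second, replace $\beta_t$ by $a_0$ when $|\beta_t|>k$. The fact applies by dominated convergence, with a multiple of $1+f^\beta$ as dominating function. So we may assume that $\beta$ takes values in a compact set $A'\subset A$.

Third, such a control is a limit in $dt\otimes\bQ$-measure of simple controls with values in $A'$. Indeed, approximate it by adapted step processes and project these onto finite nets of $A'$. Then approximate each level set by a set whose boundary is null for the law of the stopped paths. Since $b$ and $f$ are continuous, and bounded for $a\in A'$, the fact applies again.
\end{proof}

\begin{lemma}\label{upper}
For every simple control $\beta$, we have $\limsup_N\bar J_N\le J(\beta)$.
\end{lemma}

\begin{proof}
Let $\bP^{N,i}$ be the probability $\bP^i$ of Section \ref{Sec3} for the equilibrium $\alpha^N$, and set
\[
\bQ_N=\frac1N\sum_{i=1}^N\bP^{N,i}\circ(\xi^i,\mu^N,B)^{-1}.
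\]
Let $\varphi$ and $\psi$ be bounded and continuous on $\cC$ and $\cS$, respectively. Then $\hat\varphi$ is bounded and continuous, and Proposition \ref{average} with $H=\psi(\mu^N,B)$ gives
\[
\int\varphi(\xi)\psi(e)\,d\bQ_N\longrightarrow\langle\lambda,\hat\varphi\rangle\int\psi\,d\bM=\int\varphi(\xi)\psi(e)\,d\bQ .
\]
Both marginals of $\bQ_N$ converge, so $(\bQ_N)$ is tight, and the display identifies the limit. Thus $\bQ_N\to\bQ$ weakly.

Under each $\bQ_N$, as under $\bQ$, the process $\xi-\xi_0$ is a Brownian motion for the canonical filtration. Let player $i$ deviate to the bounded strategy $\beta(t,\xi^i,\mu^N,B)$. Averaging the Nash inequalities and using \eqref{dev}, we find
\[
\bar J_N\le\E^{\bQ_N}\big[D^\beta\Gamma^\beta\big]+\eps_N .
\]
It remains to show that this expectation converges to $J(\beta)=\E^\bQ[D^\beta\Gamma^\beta]$.

Let $\pi$ be a partition that refines the one of $\beta$. For consecutive points $r<r'$ of $\pi$ and $t\in(r,r']$, put $b^\pi_t=b(r,X_r,\mu_r,\beta_t)$. Let $D^\pi$ be the corresponding exponential. The functions
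\[
\Gamma^\beta,\qquad D^\pi,\qquad R^\pi=\int_0^T|b^\beta_t-b^\pi_t|^2dt
\]
are continuous $\bQ$-almost everywhere, and $\Gamma^\beta$ and $R^\pi$ are bounded. The second moments of $D^\pi$ and $D^\beta$ are bounded uniformly in $\pi$, under $\bQ$ and under all the $\bQ_N$. Therefore
\[
\E^{\bQ_N}[D^\pi\Gamma^\beta]\to\E^\bQ[D^\pi\Gamma^\beta],\qquad \E^{\bQ_N}[R^\pi]\to\E^\bQ[R^\pi].
\]
Under each of these probabilities, the inequality $|e^x-e^y|\le(e^x+e^y)|x-y|$ and It\^o's isometry give
\[
\E|D^\beta-D^\pi|\le C\big(\E R^\pi\big)^{1/2},
\]
with $C$ independent of $N$ and $\pi$. Finally, $\E^\bQ[R^\pi]\to0$ as the mesh of $\pi$ tends to zero, by continuity of $b$ and of the paths. Letting first $N\to\infty$ and then the mesh go to zero proves the lemma.
\end{proof}

\subsection{The limiting control}\label{Sec4.2}

\begin{lemma}\label{lower}
There is an admissible control $\alpha^*_t=\alpha^*(t,X_t,e_{\cdot\wedge t})$ that satisfies \eqref{consistent} and $J(\alpha^*)\le\liminf_N\bar J_N$.
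\end{lemma}

\begin{proof}
Passing to a further subsequence, we may assume that $\bar J_N$ converges to its lower limit.

\emph{Step 1. Occupation measures.} Let $\Pi^N(dt,dx,da)=\frac1N\sum_idt\,\delta_{(X^i_t,\alpha^{N,i}_t)}(dx,da)$. By \eqref{energy} and Assumption \ref{A1}(i),
\begin{equation}\label{ui}
\sup_N\E\int|b(t,x,\mu^N_t,a)|^2\,d\Pi^N<\infty,\qquad\lim_{r\to\infty}\sup_N\E\,\Pi^N(|a|>r)=0 .
\end{equation}
So $(\Pi^N)$ is tight. By Skorokhod's theorem we may assume that $(\mu^N,B,\Pi^N)$ converges almost surely to a triple $(\mu,B,\Pi)$, where $e=(\mu,B)$ has law $\bM$. The $(t,x)$-marginal of $\Pi$ is $dt\,\mu_t(dx)$. Since $f$ is continuous and nonnegative, Fatou's lemma gives
\begin{equation}\label{fatou}
\E\Big[\int f(t,x,\mu_t,a)\,d\Pi+\langle\mu_T,g(\cdot,\mu_T)\rangle\Big]\le\lim_N\bar J_N .
\end{equation}

Let $\nu_t$ be the image of $\mu_t$ under $x\mapsto x-\sigma_0B_t$. We claim that, for every $\varphi\in C^\infty_c(\R^d)$, almost surely for all $t$,
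\begin{equation}\label{FP}
\langle\nu_t,\varphi\rangle-\langle\lambda,\varphi\rangle-\frac12\int_0^t\langle\nu_s,\Delta\varphi\rangle\,ds
=\int_{\{s\le t\}}\nabla\varphi(x-\sigma_0B_s)\cdot b(s,x,\mu_s,a)\,d\Pi .
\end{equation}
Indeed, It\^o's formula for $\frac1N\sum_i\varphi(\xi^i_t)$ gives the corresponding identity at level $N$, up to the term $\frac1N\sum_i\int_0^t\nabla\varphi(\xi^i_s)dW^i_s$. This term has second moment $O(1/N)$. By \eqref{ui} and the Cauchy--Schwarz inequality, the contribution of $\{|a|>r\}$ is small in $L^1$ for large $r$, uniformly in $N$. After a continuous cutoff in $a$, the integrand is bounded and continuous, and we can pass to the limit.

\emph{Step 2. Projection.} Under the finite measure $\bP(d\omega)\,\Pi(dt,dx,da)$, let $(\bar b,\bar f)(t,x,e_{\cdot\wedge t})$ be the conditional mean of $(b,f)(t,x,\mu_t,a)$ given $(t,x,e_{\cdot\wedge t})$. It belongs almost everywhere to the closed convex set $\cK(t,x,\mu_t)$. The set of $a\in A$ with
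\[
b(t,x,\mu_t,a)=\bar b\qquad\text{and}\qquad f(t,x,\mu_t,a)\le\bar f
\]
is then nonempty and compact, and it has a Borel graph. So it has a Borel selection $\alpha^*(t,x,e_{\cdot\wedge t})$ (see \cite[Theorem 18.18]{Kechris}). We set $\alpha^*=a_0$ on the exceptional set.

The right side of \eqref{FP} is absolutely continuous in $t$. Call its derivative $u_t$. Taking left derivatives of the left side shows that $u_t$ is almost everywhere a Borel function of $(t,e_{\cdot\wedge t})$. For every bounded Borel function $\psi_t=\psi(t,e_{\cdot\wedge t})$, the definition of $\bar b$ gives
\[
\E\int_0^T\psi_tu_t\,dt=\E\int_0^T\psi_t\int\nabla\varphi(x-\sigma_0B_t)\cdot\bar b(t,x,e_{\cdot\wedge t})\,\mu_t(dx)\,dt .
\]
Hence $u_t=\langle\nu_t,\nabla\varphi\cdot v^e(t,\cdot)\rangle$ almost everywhere, where
\[
v^e(t,y)=b\big(t,x,\mu_t,\alpha^*(t,x,e_{\cdot\wedge t})\big)\quad\text{with }x=y+\sigma_0B_t .
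\]
Using countably many $\varphi$, we conclude that for $\bM$-almost every $e$,
\[
\partial_t\nu=\tfrac12\Delta\nu-\operatorname{div}(v^e\nu),\qquad\nu_0=\lambda,\qquad\int_0^T\langle\nu_t,|v^e(t,\cdot)|^2\rangle\,dt<\infty .
\]
The last bound comes from Assumption \ref{A1}(ii) and \eqref{fatou}.

\emph{Step 3. Admissibility.} Fix such an $e$, and let $\gamma^e$ be the law given by Proposition \ref{SP}. Under $\gamma^e$, the integral $\int_0^T|v^e(t,\xi_t)|^2dt$ has finite mean. Apply Girsanov's theorem up to the time at which the running integral reaches $k$. This shows that $\gamma^e$ and $D^{\alpha^*}(\cdot,e)\gamma$ agree on the event that the full integral is less than $k$. Letting $k\to\infty$, we get $\gamma^e=D^{\alpha^*}(\cdot,e)\gamma$.

So $\alpha^*$ is admissible, and $\gamma^e$ is the conditional law of $\xi$ given $e$ under $\bQ^{\alpha^*}$. Its marginals are $\nu_t$, which is \eqref{consistent}. Consequently,
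\[
J(\alpha^*)\le\E\Big[\int_0^T\langle\mu_t,\bar f(t,\cdot,e_{\cdot\wedge t})\rangle\,dt+\langle\mu_T,g(\cdot,\mu_T)\rangle\Big],
\]
and the right side equals the left side of \eqref{fatou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Lemmas \ref{lower}, \ref{upper} and \ref{simple},
\[
J(\alpha^*)\le\liminf_N\bar J_N\le\limsup_N\bar J_N\le\inf_{\beta\text{ simple}}J(\beta)=\inf_{\beta\text{ admissible}}J(\beta)\le J(\alpha^*).
\]
So $\alpha^*$ is optimal and $\bar J_N\to J(\alpha^*)$. Since $\alpha^*$ satisfies \eqref{consistent}, $\bM$ is a weak equilibrium.
\end{proof}

\section{Sharpness of the Growth Conditions}\label{Sec5}

Lemma \ref{bmo} used two facts: the cost dominates the squared drift, and a player can always secure a bounded cost. In this section, we show that Theorem \ref{limit} fails if either one is dropped. We consider the model \eqref{model} with $\sigma_0=0$ and independent initial states of law $\lambda$, and we take for $\cA_N$ the bounded strategies.

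\begin{assumption}\label{A2}
The function $L:\R^d\to\R$ is convex and of class $C^1$, $L(0)=0$, $L(a)>0$ for $a\ne0$, and $L(a)/|a|\to\infty$ as $|a|\to\infty$. The functions $F$ and $G$ are bounded and uniformly continuous on $\R^d\times\cP(\R^d)$.
\end{assumption}

\subsection{Control costs that are not at least quadratic}

The idea is that a player can pay a fine by wasting effort, and that the others can check the payment from the player's path.

Fix $\hat a\ne0$ and put $z=\nabla L(\hat a)$, which is nonzero because $L$ is convex and $L(\hat a)>L(0)$. Given a time $s$ and an $\sF_s$-measurable amount $y\in[0,M)$, define the \emph{account} of a player with state $X$ by
\[
Y_t=y-L(\hat a)(t-s)-z\cdot\big(X_t-X_s-\hat a(t-s)\big),\qquad t\ge s .
\]
Given also $\delta>0$, let $\tau=\inf\{t\ge s:Y_t\notin(0,M)\}\wedge(s+\delta)$. We say that the player \emph{passes the test} if $Y_\tau=0$, and \emph{fails} otherwise.

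\begin{lemma}\label{test}
Let $L$ be as in Assumption \ref{A2}, let $dX_t=a_tdt+dW_t$ with $a$ bounded, and put $\vartheta=L(\hat a)/|z|^2$.
\begin{enumerate}[\rm(i)]
\item We have $\E_s[\int_s^\tau L(a_t)dt+Y_\tau]\ge y$, with equality if $a=\hat a$ on $(s,\tau]$. Moreover $0\le Y_\tau\le M\one_{\{\mathrm{fail}\}}$.
\item If $a=\hat a$ on $(s,\tau]$ and $L(\hat a)\delta\ge2M$, then $\bP(\mathrm{fail}\,|\,\sF_s)\le e^{-\vartheta(M-y)}$.
\item If $\liminf_{|a|\to\infty}L(a)/|a|^2=0$, then $\hat a$ can be chosen so that both $L(\hat a)$ and $\vartheta$ are as large as desired.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\[
dY_t+L(a_t)\,dt=\big[L(a_t)-L(\hat a)-z\cdot(a_t-\hat a)\big]dt-z\cdot dW_t .
\]
The bracket is nonnegative by convexity, and it vanishes when $a_t=\hat a$. The bounds on $Y_\tau$ are clear.

(ii) Up to $\tau$, we have $dY_t=-L(\hat a)dt-z\cdot dW_t$. So $\exp\big(\vartheta Y_t+\frac12\vartheta L(\hat a)(t-s)\big)$, stopped at $\tau$, is a martingale started at $e^{\vartheta y}$. If the player fails, then either $Y_\tau=M$, or $Y_\tau\ge0$ and $\tau=s+\delta$. In both cases the martingale ends at or above $e^{\vartheta M}$.

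(iii) Given $\eta>0$, there are arbitrarily large $a'$ with $\sqrt{L(a')}\le\eta|a'|/2$. Let $\hat a$ minimize $a\mapsto\sqrt{L(a)}+\eta|a-a'|$. Then $\eta|\hat a-a'|\le\sqrt{L(a')}$, so $|\hat a|\ge|a'|/2$ and $L(\hat a)$ is large. Minimality gives $|\nabla\sqrt L(\hat a)|\le\eta$, that is, $\vartheta\ge1/(4\eta^2)$.
\end{proof}

A \emph{fine} is a bounded Borel function $h\ge0$ of the path $X_{\cdot\wedge t_1}$, for some $t_1<T$. Consider a single player with $X_0\sim\lambda$ and $dX_t=a_tdt+dW_t$, where $a$ is a bounded progressive function of the player's own path. Given a deterministic flow $(m_t)$, the cost with the fine is
\[
I(a)=\E\Big[\int_0^T\big(L(a_t)+F(X_t,m_t)\big)dt+G(X_T,m_T)+h(X)\Big].
\]
We call $(\beta,m)$ an \emph{equilibrium with fine $h$} if $\beta$ minimizes $I$ among such controls and $m_t$ is the law of $X_t$ under $\beta$.

\begin{theorem}[Folk theorem]\label{folk}
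Let Assumption \ref{A2} hold, and suppose that $\liminf_{|a|\to\infty}L(a)/|a|^2=0$. Let $(\beta,m)$ be an equilibrium with a fine $h$ such that
\begin{equation}\label{threat}
\|h\|_\infty<\inf_{x\in\R^d}\Big[\sup_{m'\in\cP(\R^d)}G(x,m')-G(x,m_T)\Big].
\end{equation}
Then the $N$-player games without the fine have $\eps_N$-Nash equilibria, with $\eps_N\to0$, for which $\sup_t\rho(\mu^N_t,m_t)\to0$ in probability.
\end{theorem}

\begin{proof}
We build a profile depending on $N$ and on a small $\delta>0$. We then describe the empirical measure after a deviation, and compare the costs.

\emph{Step 1. The profile.} Choose $M$ strictly between the two sides of \eqref{threat}. The function $G$ is uniformly continuous, and finitely supported measures are dense. So there is a map $x\mapsto m^x$, constant on each cube of a fine grid and with finitely supported values, such that
\begin{equation}\label{punish}
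G(x,m^x)\ge G(x,m_T)+M\qquad\text{for all }x\in\R^d .
\end{equation}
For each cube and each $N$, choose points $y^x_1,\dots,y^x_N$ in the support of $m^x$ whose empirical measure tends to $m^x$ as $N\to\infty$.

Let $s=T-2\delta\ge t_1$ and $s'=T-\delta$. By Lemma \ref{test}(ii) and (iii), there is $\hat a=\hat a(N,\delta)$ such that a player who uses $\hat a$ fails the test with probability at most $N^{-2}$, for every amount $y\le\|h\|_\infty$. The profile $\alpha$ is as follows.
\begin{itemize}
\item On $[0,s]$, each player applies $\beta$ to their own path.
\item On $(s,s']$, player $j$ takes the test with $y=h(X^j)$, using $\hat a$ until the end $\tau_j$ of the test and $0$ afterwards.
\item On $(s',T]$, suppose that exactly one player $i$ has failed, and that $x=X^i_{s'}$ satisfies $|x|\le1/\delta$. Then each player $j\ne i$ with $|X^j_{s'}|\le1/\delta$ uses the constant drift $(y^x_j-X^j_{s'})/\delta$. In all other cases the control is $0$.
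\end{itemize}
These strategies are bounded. On $(s',T]$ the bound depends on $\delta$ but not on $N$, because only finitely many cubes are involved.

\emph{Step 2. The empirical measure after a deviation.} Put $C_0=I(\beta)+T\|F\|_\infty+\|G\|_\infty+1$. Let player $i$ use a bounded strategy $a$ with
\begin{equation}\label{C0}
\E\int_0^TL(a_t)\,dt\le C_0 ,
\end{equation}
while the others follow $\alpha$. A strategy violating \eqref{C0} costs more than $I(\beta)+1$. The strategy $\alpha^i$ satisfies \eqref{C0} for large $N$, by Lemma \ref{test}(i) and because in that case somebody fails with probability at most $1/N$. We write $o(1)$ for any quantity bounded in absolute value by some $\eta(\delta,N)$, independent of $i$ and $a$, with $\lim_{\delta\to0}\limsup_{N\to\infty}\eta(\delta,N)=0$.

For each $\ell>0$ there is $c_\ell$ with $|a|\le L(a)/\ell+c_\ell$ on $\R^d$. So \eqref{C0} gives $\E\int_s^T|a_t|dt\le C_0/\ell+2\delta c_\ell$ and $\E\int_0^T|a_t|dt\le C_0+Tc_1$. Hence
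\begin{equation}\label{slow}
\E\sup_{s\le t\le T}|X^i_t-X^i_s|+\bP\big(|X^i_{s'}|>1/\delta\big)=o(1).
\end{equation}
The same bound holds for each $j\ne i$, with the supremum restricted to $[s,s']$.

Up to time $s'$, the drift of each player $j\ne i$ depends only on that player's path. These paths are therefore independent and identically distributed, whatever $a$ is, and on $[0,s]$ their marginals are $m_t$. The law of large numbers, the bound \eqref{slow} for $j\neq i$, and the continuity of $m$ give
\begin{equation}\label{flow1}
\E\sup_{t\le s'}\rho(\mu^N_t,m_t)=o(1).
\end{equation}

Some player $j\ne i$ fails with probability at most $1/N$. Suppose that this does not happen, and let $\Phi$ be the event that player $i$ fails. Off $\Phi$, the others use the control $0$ after $s'$. On $\Phi$, if $x=X^i_{s'}$ satisfies $|x|\le1/\delta$, each $j\ne i$ with $|X^j_{s'}|\le1/\delta$ ends at $y^x_j+W^j_T-W^j_{s'}$. Therefore
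\begin{equation}\label{flow2}
\E\Big[\one_{\Phi^c}\sup_{s'\le t\le T}\rho(\mu^N_t,m_t)\Big]=o(1),\qquad
\E\Big[\one_\Phi\,\rho\big(\mu^N_T,m^{X^i_{s'}}\big)\Big]=o(1).
\end{equation}

\emph{Step 3. The costs.} The functions $F$ and $G$ are bounded and uniformly continuous. So \eqref{punish} and \eqref{slow}--\eqref{flow2} yield
\begin{align*}
J^i(a,\alpha^{-i})\ge{}&\E\Big[\int_0^s\big(L(a_t)+F(X^i_t,m_t)\big)dt+G(X^i_s,m_T)\Big]\\
&+\E\Big[\int_s^{\tau_i}L(a_t)\,dt+M\one_\Phi\Big]+o(1).
\end{align*}
By Lemma \ref{test}(i), the second expectation is at least $\E[h(X^i)]$. Now freeze the paths of the other players on $[0,s]$, and that of $B$. Then $a\one_{[0,s]}$ becomes a bounded progressive function of $X^i$ alone. By Fubini's theorem, the first expectation plus $\E[h(X^i)]$ is, up to $o(1)$, an average of values of $I$. Thus
\[
J^i(a,\alpha^{-i})\ge I(\beta)+o(1).
\]

For $a=\alpha^i$, we have $\bP(\Phi)\le N^{-2}$. The expected effort during the test is at most $\E[h(X^i)]$, by Lemma \ref{test}(i). The expected effort on $(s',T]$ is at most $C_\delta/N$. The same approximations then give
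\[
J^i(\alpha)\le I(\beta)+o(1).
\]
So $\alpha$ is an $o(1)$-Nash equilibrium. By \eqref{flow1} and \eqref{flow2}, it satisfies $\E\sup_t\rho(\mu^N_t,m_t)=o(1)$. It remains to let $\delta=\delta_N$ tend to zero slowly enough.
\end{proof}

Combining Theorems \ref{limit} and \ref{folk}, we obtain the exact threshold.

\begin{corollary}\label{iff}
Let $L$ be as in Assumption \ref{A2}. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $\liminf_{|a|\to\infty}L(a)/|a|^2>0$.
\item For all $F,G$ as in Assumption \ref{A2}, all $\lambda$, and all $\eps_N$-Nash equilibria with $\eps_N\to0$, every limit point of $(\bM_N)$ is a weak equilibrium.
\end{enumerate}
If {\rm(i)} fails, then {\rm(ii)} already fails for $\lambda=\delta_0$, $F=0$ and $G(x,m)=\int\cos(y_1)\,m(dy)$, a game with a unique weak equilibrium.
\end{corollary}

\begin{proof}
Under (i), Assumption \ref{A1} holds after adding constants to $F$ and $G$, so Theorem \ref{limit} gives (ii).

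Suppose that (i) fails, and consider the stated game. Its terminal cost does not depend on $x$, so in every environment the optimal control is $0$. The only equilibrium flow is therefore the heat flow $\mathcal N(0,t\,\mathrm{Id})$.

Put $y_0=(1-e^{-T/4})/4$, and let $e_1$ be the first unit vector. Run the account with $s=0$, $y=y_0$, $M=2y_0$, $\delta=T/2$ and $\hat a=e_1$, and define
\begin{equation}\label{example}
h=Y_\tau,\qquad\beta=e_1\one_{[0,\tau]}.
\end{equation}
Then $h$ is a fine with $t_1=T/2$ and $\|h\|_\infty\le2y_0$. By Lemma \ref{test}(i),
\begin{equation}\label{y0}
\E\Big[\int_0^{T/2}L(a_t)\,dt+h\Big]\ge y_0
\end{equation}
for every bounded control $a$, with equality for $a=\beta$. So $\beta$ and its flow $m$ form an equilibrium with fine $h$.

Since $\beta=0$ after $T/2$, we have $G(x,m_T)\le e^{-T/4}$, whereas $\sup_{m'}G(x,m')=1$. The right side of \eqref{threat} is thus at least $4y_0$, and Theorem \ref{folk} shows that $m$ is a limit of approximate equilibria. But $m_T$ has mean $\E[\tau]e_1\ne0$, so $m$ is not the heat flow.
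\end{proof}

\subsection{Unbounded couplings}

For quadratic cost, $\vartheta=1/2$ for every $\hat a$. The test is then reliable only if $M$ is large, and an unbounded coupling allows this.

\begin{proposition}\label{unbounded}
Let $d=1$, $\lambda=\delta_0$, $L(a)=a^2/2$, $F=0$ and $G(x,m)=\int y\,m(dy)$. Then there are $\eps_N$-Nash equilibria, with $\eps_N=O(1/N)$, for which $\mu^N$ converges in probability to a deterministic flow that is not an equilibrium of the mean field game.
\end{proposition}

\begin{proof}
As before, the only equilibrium flow is the heat flow. Let $h$, $\beta$ and $m$ be given by \eqref{example}, and let $N$ be large. On $[0,T/2]$, each player follows $\beta$. On $(T/2,3T/4]$, player $j$ takes the test with $y=h(X^j)$, $M=N$, $\hat a=N$ and $\delta=T/4$, and uses $0$ once the test ends. By Lemma \ref{test}(ii), such a player fails with probability $\pi_N\le e^{-(N-1)/2}$. On $(3T/4,T]$, all players use the drift $v=4N^2/(T(N-1))$ if somebody has failed, and $0$ otherwise.

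Let player $i$ use a bounded strategy $a$. The laws of the other paths on $[0,3T/4]$ do not depend on $a$. Since $\frac{N-1}N\cdot\frac{vT}4=N$, we have
\[
J^i(a,\alpha^{-i})=c_N+\E\int_0^TL(a_t)\,dt+\frac1N\E[X^i_T]+N\,\bP(\text{somebody fails}),
\]
with $c_N$ independent of $a$. Moreover $|\E[X^i_T]|\le T/2+\E\int_0^TL(a_t)dt$. By Lemma \ref{test}(i) and \eqref{y0},
\[
\E\int_0^TL(a_t)\,dt+N\,\bP(\text{player $i$ fails})\ge y_0 .
\]
Hence $J^i(a,\alpha^{-i})\ge c_N+(1-1/N)y_0-T/(2N)$.

For $a=\alpha^i$, the equality cases of Lemma \ref{test}(i) and \eqref{y0} give $\E\int_0^TL(a_t)dt\le y_0+N\pi_Nv^2T/8$. Since $\pi_N$ is exponentially small, $J^i(\alpha)\le c_N+y_0+O(1/N)$. So $\alpha$ is an $O(1/N)$-Nash equilibrium.

Finally, $\hat a=2L(\hat a)/N$, so the expected displacement caused by the drift during the test is at most $4y_0/N$. Nobody fails with probability tending to one. The law of large numbers then gives $\mu^N\to m$, which is not the heat flow.
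\end{proof}

\section{Concluding Remark}\label{Sec6}

For bounded couplings, the closed-loop limit theorem does not need a compact action set. It needs the control cost to dominate the squared drift, which is what yields a BMO bound uniform in the number of players. Within the class of Assumption \ref{A2}, this condition is also necessary. Without it, nondegenerate private noise no longer prevents the population from monitoring and punishing its members.

Two questions are left open. Theorem \ref{limit} does not treat coefficients that grow in $x$ while staying bounded in $m$, a case that Proposition \ref{unbounded} does not exclude. Also, the equilibria of Section \ref{Sec5} are approximate and path-dependent, and their threats need not be credible. We do not know whether the same threshold holds for exact Markov perfect equilibria.

\end{document}
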